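\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}
\newcommand{\eps}{\varepsilon}
\newcommand{\DD}{\mathcal D}
\newcommand{\MM}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\newcommand{\UU}{\mathcal U}
\newcommand{\Cb}{\mathbb C}
\newcommand{\Zb}{\mathbb Z}
\newcommand{\Sb}{\mathbb S}
\newcommand{\pp}{\mathfrak p}
\newcommand{\Fract}{\operatorname{Fract}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1.}}
\newcommand{\step}[1]{\par\smallskip\noindent{\bf Step #1.}}
\newcommand{\proofof}{\par\smallskip\noindent{\bf Proof.} }
\newcommand{\done}{\hfill$\Box$\par\medskip}
\numberwithin{equation}{section}
\title{Quantum solvable algebras at roots of 1.\\ A short proof of the dimension formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent{\bf Abstract.}
We give a short proof of Panov's theorem on quantum solvable algebras at a
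primitive $l^{\rm th}$ root of unity. An irreducible representation has
dimension $l^{d/2}$, where $d$ is the dimension of the symplectic leaf through
its central character. The leaves are algebraic, and the prime ideals stable
under the quantum adjoint action are completely prime. The argument takes place
at the root of unity itself and needs no hypothesis of good reduction.

\section{Introduction.}

Quantum matrices, quantum Weyl algebras and $U_q(\mathfrak n)$ are built by
adjoining one $q$-skew variable after another. Algebras of this kind are called
quantum solvable. At a primitive $l^{\rm th}$ root of unity $\eps$ they are
typically finite over their centers, and the center carries a Poisson bracket.
De Concini, Kac and Procesi [DCKP] conjectured that the irreducible
representations over a symplectic leaf of dimension $d$ have dimension $l^{d/2}$.

Panov proved this for admissible $\eps$, together with three further statements
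on leaves [P2, Theorem 5.3]. He reduces modulo $q-\eps$ a stratification of the
prime spectrum constructed for indeterminate $q$ in [P1], and so has to assume
that $\eps$ is a point of good reduction. In [P3] he removed this assumption for
the narrower class of normal quantum solvable algebras. That proof uses Cauchon's
deletion of locally nilpotent derivations [C] and still rests on
[P2, Theorem 2.12]. Derivations are also deleted at roots of unity in [H], [LM]
and [LLR], where the aim is to compute PI degrees.

We prove all of [P2, Theorem 5.3] (Theorem 5.1), as well as the description of
stable prime ideals in [P2, Theorem 3.24] (Theorem 4.3). Our hypotheses are
weaker than those of [P2] (Definition 2.3 and Remark 2.4).

The method is to work modulo a single stable prime ideal. There, conjugation by
the generators already treated gives a \emph{finite} group, and averaging the
next generator over this group makes it $\eps$-commute with them
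(Proposition 3.2). The same step determines the Poisson bracket, because the
only possible error term is a normal element of square zero in a prime ring.
The dimension of a representation and the dimension of its leaf are then read
off from one submatrix of the matrix of exponents. We need no stratification,
no lifting of ideals to indeterminate $q$, and no comparison of two adjoint
actions. No result of [P1]--[P3] is used.

Several ingredients are not ours. Lemma 2.5 is in substance
[P2, Theorem 2.12(2)]. The divided powers in its proof and the passage to a
graded ideal also come from [P2]. Our shorter proof of that lemma adapts the
classical power series argument for derivations, using the homomorphism of
[H, Section 2]. Generators are replaced by eigenvectors of conjugation in [P1],
for indeterminate $q$. Leroy and Matczuk [LM, Lemma 1] show that a $q$-skew
derivation of a central simple algebra is inner if $q\ne1$, by a computation
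akin to Step 1 of Proposition 3.2. The transport of fibres along a leaf in
Section 5 is due to De Concini and Lyubashenko [DCL] and to Brown and Gordon [BG].

\section{On the grading and stable ideals}

Let $K$ be a field of characteristic zero containing a primitive $l^{\rm th}$
root of unity $\eps$. Let $C$ be a localization of $K[q,q^{-1}]$ in which
$h=q-\eps$ is not invertible. Fix a skew-symmetric integer matrix
$\Sb=(s_{jk})$ of size $M=n+m$.

\head{Definition 2.1} A $C$-algebra $R$ is \emph{quantum solvable} if the ordered
monomials in $x_1,\dots,x_n,x_{n+1}^{\pm1},\dots,x_M^{\pm1}$ are a $C$-basis of it,
and for $j<k$ the difference $x_jx_k-q^{s_{jk}}x_kx_j$ lies in $R_{j+1}$ and is zero
when $k>n$. Here $R_j$ is the subalgebra on the generators of index at least $j$,
and $R_{M+1}=C$.
\medskip

So $R_j$ is a skew polynomial extension of $R_{j+1}$ (a skew Laurent extension
if $j>n$), and it is Noetherian. We have
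$$x_ja=\tau_j(a)x_j+\delta_j(a)\quad(a\in R_{j+1}),\qquad
\tau_j(x_k)=q^{s_{jk}}x_k\quad(k>j),$$
with $\delta_j=0$ for $j>n$. We always impose the following, which combines
Conditions 3.2 and 3.3 of [P2].

\head{Condition 2.2} For each $j$ there is an integer $s_j$ with
$\delta_j\tau_j=q^{s_j}\tau_j\delta_j$, and $\tau_j$ extends to an automorphism
of $R$ that multiplies every $x_k$ by a power of $q$.
\medskip

For $j>n$ the extension is conjugation by $x_j$. We shall need the $q$-Leibniz
rules [G, Section 6]. With the index $j$ omitted and Gaussian coefficients taken
at $q^{s_j}$, they read
\begin{equation}\label{leib}
x^ka=\sum_{i=0}^k\binom ki\tau^{k-i}\delta^i(a)\,x^{k-i},\qquad
\delta^k(ab)=\sum_{i=0}^k\binom ki\tau^{k-i}\delta^i(a)\,\delta^{k-i}(b).
\end{equation}
Put $A=R_\eps=R/hR$ and $A_j=R_j/hR_j$, and let $Z$ be the center of $A$.
We keep the names $x_k$ in $A$ and put $X_k=x_k^l\in A$.

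\head{Definition 2.3} We call $\eps$ \emph{suitable} if\\
a) $X_1,\dots,X_M$ lie in $Z$;\\
b) $s_j$ is nonzero and prime to $l$ whenever $\delta_j\neq0$;\\
c) $l$ is prime to the nonzero elementary divisors of
$\Sb_\mu=(s_{jk})_{j,k\in\mu}$ for every set $\mu$ with
$\{n+1,\dots,M\}\subset\mu\subset\{1,\dots,M\}$.

\head{Remark 2.4} Under the hypotheses of [P2], every admissible $\eps$ is suitable.
Admissibility includes a). It also requires $l$ to be prime to the nonzero minors
of $\Sb$, which gives c), and to the nonzero $s_j$. It remains to see that
$s_j=0$ forces $\delta_j=0$. By [P2, Condition 3.4], $x_j^{l'}$ is central modulo
$q-\eps'$ for infinitely many roots of unity $\eps'$, where $l'$ is the order of $\eps'$.
If $s_j=0$, the coefficient of $x_j^{l'-1}$ in $x_j^{l'}a-ax_j^{l'}$ is
$l'\tau_j^{l'-1}\delta_j(a)$. So the coordinates of $\delta_j(a)$ are rational
functions with infinitely many zeros, and $\delta_j=0$.
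\medskip

From now on $\eps$ is suitable. We replace $C$ by its local ring at $h$, which
changes nothing modulo $h$. We also assume $l>1$; the commutative case $l=1$
is settled in Remark 4.4.

The joint eigenspaces of $\tau_1,\dots,\tau_M$ grade $R$, and hence $A$, by $\Zb^M$.
We write $\deg a=(\deg_1a,\dots,\deg_Ma)$, where $\tau_j(a)=q^{\deg_ja}a$.
The map $\delta_j$ raises degrees by $\deg x_j$. Hence
\begin{equation}\label{deg}
\deg_jx_k=s_{jk}\ \text{ for }k>j,\qquad \deg_jx_j=-s_j\ \text{ if }\delta_j\ne0 .
\end{equation}
The span of the homogeneous elements of a prime ideal is again prime, as one sees
by comparing leading terms for an ordering of $\Zb^M$. In particular, the minimal
primes over a graded ideal are graded.

If the image $u_\eps$ of $u\in R$ lies in $Z$, then $a\mapsto(ua-au)/h$ induces a
derivation $\DD_u$ of $A$, the \emph{quantum adjoint action} of $u$. The rule
$\{u_\eps,z\}=\DD_u(z)$ defines a Poisson bracket on $Z$. Put $D_k=\DD_{x_k^l}$.
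An ideal is \emph{$\DD$-stable} if all $\DD_u$ preserve it, and
\emph{$\DD_0$-stable} if $D_1,\dots,D_M$ do. The derivation $D_k$ is homogeneous of
degree $l\deg x_k$, and it preserves $A_j$ for $j\le k$. Put $\lambda=l\eps^{-1}$.
For $j<k$ we have $x_k^lx_j-x_jx_k^l=(1-q^{ls_{jk}})x_k^lx_j-\delta_j(x_k^l)$, so
\begin{equation}\label{Dk}
D_k(x_j)-\lambda s_{kj}X_kx_j\in A_{j+1}\qquad(j<k),
\end{equation}
and this element is zero if $\delta_j=0$.

\head{Lemma 2.5} {\it If $P$ is a graded $\DD_0$-stable prime ideal of $A$, then
$P\cap A_j$ is a prime ideal of $A_j$ for every $j$.}

\proofof Assume that $P\cap A_j$ is prime, put $J=P\cap A_{j+1}$, and omit the index
$j$ from $x_j,\tau_j,\delta_j$. The ideal $J$ is graded, so it is $\tau$-stable.
It is $\delta$-stable because $\delta(a)=xa-\tau(a)x$. The minimal primes over $J$
are graded, hence $\tau$-stable.

It suffices to show that they are $\delta$-stable. Indeed, each such prime $\pp$
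then gives a two-sided ideal $\pp A_j$. Some product of these ideals lies in
$JA_j\subset P$, so one of them lies in $P$, and then $\pp=J$.

We may suppose $\delta\ne0$, so that $\eps^{s_j}$ has order $l$. Then $h$ divides
$\binom li$ for $0<i<l$, and the $q^{s_j}$-factorial $(k)!$ is a unit times
$h^{\lfloor k/l\rfloor}$. By \eqref{leib} the constant term of $x^la-ax^l$ is
$\delta^l(a)$, so $\Delta=\delta^l/h$ acts on $R_{j+1}$ and on $A_{j+1}$. For
homogeneous $a\in J$, formula \eqref{leib} gives $D_j(a)\in\Delta(a)+JA_j$. Hence
$\Delta(J)\subset J$. Each divided power $\delta^{(k)}=\delta^k/(k)!$ is a unit times
a product of powers of $\delta$ and $\Delta$. So it acts on $A_{j+1}$ and preserves $J$.

Let $\pp$ be a minimal prime over $J$. Form the ring of power series in $t$ over
$A_{j+1}/\pp$ with $at=t\tau(a)$. By \eqref{leib},
$$\Psi(a)=\sum_{k\ge0}t^k\bigl(\delta^{(k)}(a)\bmod\pp\bigr)$$
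is a homomorphism from $A_{j+1}$ to this ring, and $J\subset\ker\Psi\subset\pp$.
Suppose that $\Psi(a)$ and $\Psi(b)$ are nonzero, with lowest terms $t^ia_0$ and
$t^kb_0$. The coefficient of $t^{i+k}$ in $\Psi(acb)$ is $\tau^k(a_0c)b_0$, which is
nonzero for some $c$. So $\ker\Psi$ is prime, and it equals $\pp$ by minimality.
The coefficient of $t$ now shows that $\delta(\pp)\subset\pp$. \done

\section{Averaging of generators}

In this section $P$ is a graded $\DD_0$-stable prime ideal of $A$, and we compute
in $A/P$. Invert the nonzero homogeneous elements of the central subalgebra
$K[X_j,\dots,X_M]\subset A/P$. This turns that subalgebra into a graded ring $L_j$
whose nonzero homogeneous elements are units. It turns $A_j/(P\cap A_j)$ into a graded
ring $G_j$, which is a finite $L_j$-module and is prime by Lemma 2.5. We obtain a chain
$$G=G_1\supset G_2\supset\dots\supset G_{M+1}=K .$$
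The derivation $D_k$ extends to $G$ and preserves $G_j$ for $j\le k$.
The automorphism $\tau_j$ acts on $G$ by $a\mapsto\eps^{\deg_ja}a$. It fixes $L_1$
and commutes with every $D_k$, since the degrees involved are divisible by $l$.

\head{Lemma 3.1} {\it Let $z\in G_j$ be homogeneous.\\
1) Among the monic polynomials $p\in L_j[\xi]$ of least degree with $p(z)=0$, there
is one that is homogeneous for $\deg\xi=\deg z$.\\
2) If $z$ is normal, that is $zG_j=G_jz$, then $z$ is zero or a unit of $G_j$.}

\proofof 1) The element $z$ is integral over $L_j$. Take a monic equation of least
degree and keep the homogeneous component of its leading term.

2) A nonzero normal element of a prime ring is regular. So $p(0)\ne0$ by
minimality, and $p(0)$ is a unit. \done

\head{Proposition 3.2} {\it There are homogeneous elements $y_j\in G_j$ of degree
$\deg x_j$, each zero or a unit of $G_j$, with the following properties. Let $B_j$
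be the $K$-algebra generated by the nonzero $y_k$, $k\ge j$, and their inverses.
Then\\
1) $x_j-y_j\in B_{j+1}$, and $y_j=x_j$ if $\delta_j=0$;\\
2) $y_ja=\tau_j(a)y_j$ for all $a\in G_{j+1}$;\\
3) $D_k(y_j)=\lambda s_{kj}X_ky_j$ for all $k>j$.}

\proofof We use descending induction on $j$. By 1) for the indices greater than $j$,
the algebra $B_{j+1}$ contains the image of $A_{j+1}$, so $G_{j+1}=L_{j+1}B_{j+1}$.
By 2) and \eqref{deg}, $y_iy_k=\eps^{s_{ik}}y_ky_i$ for $i,k>j$.

It is enough to find a homogeneous $y_j$ satisfying 1)--3). For then $G_j$ is
generated by $L_j$, $G_{j+1}$ and $y_j$, so $y_j$ is normal and Lemma 3.1 applies.
If $\delta_j=0$, take $y_j=x_j$. Otherwise write $x=x_j$, $\tau=\tau_j$, and
$\delta(a)=xa-\tau(a)x$ for $a\in G_{j+1}$. This is an $L_{j+1}$-linear
$\tau$-derivation of $G_{j+1}$. By \eqref{deg}, $\tau(x)=\omega x$ with
$\omega=\eps^{-s_j}\ne1$.

\step1 \emph{Let $d\in G_{j+1}$ be homogeneous, with $\tau(d)=\omega d$ and
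$da=\tau(a)d$ for all $a\in G_{j+1}$. Then $d=0$.}

Indeed, $a=d$ gives $d^2=\omega d^2$, so $d^2=0$. As $d$ is normal, it is zero by
Lemma 3.1.

\step2 \emph{We have $\delta(B_{j+1})\subset B_{j+1}$, and $x$ commutes with $y_k^l$
for $k>j$.}

The inclusion $\delta(B_k)\subset B_{j+1}$ follows by descending induction on $k>j$,
since $\delta(x_k)\in B_{j+1}$, $\;y_k\in x_k+B_{k+1}$ and
$\delta(y_k^{-1})=-\tau(y_k)^{-1}\delta(y_k)y_k^{-1}$.
The element $y_k^l$ is central in $G_{j+1}$ and fixed by $\tau$. Applying $\delta$
to $y_k^la=ay_k^l$ shows that $d=\delta(y_k^l)=xy_k^l-y_k^lx$ satisfies
$da=\tau(a)d$. Its degree is $\deg x+l\deg x_k$, so $d=0$ by Step 1.

\step3 For each $k>j$ with $y_k\ne0$ define a linear operator on $G$ by
$$\sigma_k(g)=\eps^{-s_{jk}}\,y_k^{-1}gy_k .$$
These operators commute and preserve degrees. They preserve the affine space
$x+B_{j+1}$, because $\sigma_k(x)=x+\eps^{-s_{jk}}y_k^{-1}\delta(y_k)$. On this
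space $\sigma_k^l$ is the identity, by Step 2. So they generate a finite group
of affine transformations of it. Let $y=y_j$ be the average of $x$ over this group.

Then $y$ is homogeneous of degree $\deg x$ and satisfies 1). The equalities
$\sigma_k(y)=y$ say that $yy_k=\tau(y_k)y$. Since $G_{j+1}=L_{j+1}B_{j+1}$,
this proves 2).

\step4 Let $k>j$ and put $d=D_k(y)-\lambda s_{kj}X_ky$. By \eqref{Dk} and 1),
$d$ lies in $G_{j+1}$, and its degree is $\deg x+l\deg x_k$. Apply $D_k$ to 2).
Since $D_k$ preserves $G_{j+1}$ and commutes with $\tau$, the terms containing
$D_k(a)$ cancel. What remains is $D_k(y)a=\tau(a)D_k(y)$, whence $da=\tau(a)d$.
By Step 1, $d=0$. This proves 3). \done

\head{Example 3.3} Let $x_1x_2-qx_2x_1=c$ with $c\in C$. For $P=0$ we get $y_2=x_2$
and $y_1=x_1+c(\eps)(\eps-1)^{-1}x_2^{-1}$. If $c=q-\eps$, then $P=(x_1,x_2)$ is
also a $\DD_0$-stable prime, and for it $y_1=y_2=0$. No stratum for indeterminate
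$q$ accounts for this ideal, since every ideal of $R$ containing $x_2$ contains $c$.
Here $\eps$ is suitable but is a point of bad reduction.

\section{On the Poisson bracket modulo a stable ideal}

Let $I$ be any $\DD_0$-stable prime ideal of $A$. Inverting the nonzero elements of
$K[X_1,\dots,X_M]\subset A/I$ gives a finite-dimensional prime algebra $Q$ over
the field $K(X_1,\dots,X_M)$. So $Q$ is simple and $Q=\Fract(A/I)$. Its center $F$
is a finite extension of that field. Hence a $K$-derivation of $F$ is determined
by its values on the $X_k$. The $D_k$ extend to $Q$ and preserve $F$.

\head{Lemma 4.1} {\it There is a unique skew-symmetric biderivation $\{\,,\}$ of $F$
over $K$ with $\{X_k,f\}=D_k(f)$ for all $k$ and $f$. If $I$ is $\DD$-stable, it extends
the Poisson bracket of $Z/(I\cap Z)$.}

\proofof We have $D_i(X_k)=-D_k(X_i)$. Choose a transcendence basis of $F$ among
the $X_i$, and define the biderivation on it by $\{X_i,X_k\}=D_i(X_k)$. Then
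$\{X_i,\cdot\}=D_i$ for $X_i$ in the basis. For such $i$ and any $k$ we get
$\{X_k,X_i\}=-D_i(X_k)=D_k(X_i)$, so $\{X_k,\cdot\}=D_k$. Uniqueness and the last
claim hold because a biderivation is determined by its values on the pairs
$X_i,X_k$. \done

Let $P$ be the span of the homogeneous elements of $I$. It is a graded prime
ideal, and it is $\DD_0$-stable because the $D_k$ are homogeneous. So Section 3
applies to $P$. A nonzero homogeneous element of $A/P$ has nonzero image in $A/I$.
Hence the projection extends to a homomorphism $\varphi:G\to Q$ commuting with
the $D_k$. Put
$$\mu=\{j: y_j\ne0\},\qquad Y_j=\varphi(y_j^l)\quad(j\in\mu).$$
Since $G=L_1B_1$, each $y_j^l$ is central in $G$, and $Y_j\in F^*$.

\head{Proposition 4.2} {\it $\{Y_j,Y_k\}=l\lambda s_{jk}Y_jY_k$ for all $j,k\in\mu$.}

\proofof Let $j<k$. Let $\theta_j$ be the derivation of $G$ that multiplies a
homogeneous element $a$ by $\deg_ja$. Consider the derivation
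$$\partial(c)=\{Y_j,\varphi(c)\}-\lambda Y_j\,\varphi(\theta_jc)$$
from the center of $G$ to $F$. For $i>j$, Proposition 3.2(3) gives
$\{Y_j,X_i\}=-D_i(Y_j)=l\lambda s_{ji}Y_jX_i$, while $\deg_jX_i=ls_{ji}$.
So $\partial$ vanishes on $L_{j+1}$.

Let $p\in L_{j+1}[\xi]$ be the polynomial of Lemma 3.1 for $z=y_k^l$. The element
$p'(z)$ is homogeneous and central. It is nonzero by the minimality of $p$, so it
is a unit. Applying $\partial$ to $p(z)=0$ now gives $\partial(z)=0$. As
$\deg_jz=ls_{jk}$, this is the assertion. \done

\head{Theorem 4.3} {\it Let $R$ be a quantum solvable algebra obeying Condition 2.2,
and let $\eps$ be suitable. Let $I$ be a $\DD_0$-stable prime ideal of $R_\eps$, and
let $2r$ be the rank of $\Sb_\mu$. Then\\
1) $I$ is completely prime;\\
2) $Q=\Fract(R_\eps/I)$ is the skew field of fractions of an algebra of twisted
polynomials in $2r$ variables over a subfield $F_0$ of its center $F$;\\
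3) $\dim_FQ=l^{2r}$;\\
4) $F$ has transcendence degree $2r$ over $F_0$, the bracket of $F$ has rank $2r$,
and $\{F_0,F\}=0$.}

\proofof Choose a basis of $\Zb^\mu$ in which the form $\Sb_\mu$ is the sum of a zero
block and blocks $\left(\begin{smallmatrix}0&d_i\\-d_i&0\end{smallmatrix}\right)$,
where $d_1|\cdots|d_r$ are positive integers. By Definition 2.3(c), the $d_i$ are
prime to $l$. Let $u_1,v_1,\dots,u_r,v_r,z_1,\dots,z_e$ be the corresponding
monomials in the units $\varphi(y_j)$. Together with their inverses they generate
$\varphi(B_1)$, which contains $A/I$. We have $u_iv_i=\eps^{d_i}v_iu_i$, and the
remaining pairs commute.

Put $U_i=u_i^l$, $V_i=v_i^l$ and $F_0=K(z_1,\dots,z_e)$; all of these lie in $F$.
By Proposition 4.2,
\begin{equation}\label{darboux}
\{U_i,V_i\}=l\lambda d_i\,U_iV_i ,
\end{equation}
and the other brackets among the $U_i$, $V_i$, $z_k^l$ vanish. A derivation of $F$
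that kills $z_k^l$ kills $z_k$. So we may replace $z_k^l$ by $z_k$ here.

We use multi-indices $a,b\in\Zb^r$. The monomials $u^av^b$ with $0\le a_i,b_i<l$ are
linearly independent over $F$, because they have distinct systems of eigenvalues
for conjugation by the $u_i$ and $v_i$. All the monomials $U^aV^b$ are linearly
independent over $F_0$, because they have distinct systems of eigenvalues for the
$F_0$-linear operators $U_i^{-1}\{U_i,\cdot\}$ and $V_i^{-1}\{V_i,\cdot\}$.
Hence all the $u^av^b$ are linearly independent over $F_0$.

Their $F_0$-span $T$ is therefore an algebra of twisted Laurent polynomials.
It is a domain and contains $A/I$, which proves 1). Put
$F_1=F_0(U_1,V_1,\dots,U_r,V_r)$. The central localization $F_1T$ is a domain of
dimension $l^{2r}$ over $F_1$. So it is a skew field and equals $Q$, which proves 2).
Since $F_1\subset F$ and $\dim_FQ\ge l^{2r}$, we get $F=F_1$. This gives 3), and
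4) follows from \eqref{darboux}. \done

\head{Remark 4.4} Let $l=1$. Then $A$ and $G$ are commutative Poisson algebras and
Lemma 2.5 is trivial. Only the construction of the $y_j$, with
Propositions 3.2(1) and 4.2, needs a different argument. Suppose that
$\{y_i,y_k\}=s_{ik}y_iy_k$ for $i,k>j$. If $\delta_j=0$, take $y_j=x_j$. Otherwise use
the commuting operators
$$\sigma_k(g)=y_k^{-1}\{g,y_k\}-s_{jk}g\qquad(k>j,\ y_k\ne0).$$
They preserve degrees and are diagonalizable on $B_{j+1}$. They send $x_j$ into
$B_{j+1}$, by the induction of Step 2 applied to the derivation
$a\mapsto\{x_j,a\}-\theta_j(a)x_j$. Let $y_j\in x_j+B_{j+1}$ be the component of $x_j$
in their joint generalized kernel. Then $d=\sigma_k(y_j)$ lies in $B_{j+1}$ and is
killed by every $\sigma_i$. This means that $\{d,a\}=\theta_j(a)d$ for $a\in B_{j+1}$.
Taking $a=d$ gives $s_jd^2=0$. So $d=0$, that is, $\{y_j,y_k\}=s_{jk}y_jy_k$.
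The proofs of Theorems 4.3 and 5.1 then apply unchanged. (For locally nilpotent
derivations, such coordinates were obtained in [GL].)

\section{Representations and symplectic leaves}

Now let $K=\Cb$. The algebra $Z$ is affine and $A$ is a finite $Z$-module, so the
irreducible representations of $A$ are finite-dimensional. For
$\chi\in\MM=\operatorname{Maxspec}Z$, let $m(\chi)$ be the maximal ideal and put
$R_\chi=A/m(\chi)A$. The symplectic leaf $\Omega_\chi$ consists of the points that
can be reached from $\chi$ along integral curves of Hamiltonian vector fields.
For an ideal $N$ of $A$ or of $Z$, let $N_\DD$ be the largest $\DD$-stable ideal in $N$.
It consists of those $a$ for which all $\DD_{u_1}\cdots\DD_{u_k}(a)$, $k\ge0$, lie in $N$.

We use four standard facts. The second and third hold for every complex affine
Poisson algebra.
\begin{itemize}
\item[(A)] If $N$ is prime, then so is $N_\DD$ [D, 3.3.2].
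\item[(B)] The ideal of the Zariski closure of $\Omega_\chi$ is $m(\chi)_\DD$
[BG, Lemma 3.5].
\item[(C)] An element of $\Fract(Z/m(\chi)_\DD)$ whose brackets all vanish is a
constant (S.-Q.~Oh; see [BG, Lemma 3.2]).
\item[(D)] A central simple algebra of dimension $d^2$ satisfies the standard
identity of degree $2k$ if and only if $k\ge d$ (Amitsur and Levitzki; see
[MCR, 13.3]).
\end{itemize}

\head{Theorem 5.1} {\it Let $R$ be a quantum solvable algebra obeying Condition 2.2,
and let $\eps$ be suitable (for instance, admissible in the sense of {\rm[P2]}).
Let $\pi$ be an irreducible representation of $R_\eps$ with kernel $I(\pi)$ and
central character $\chi$. Then\\
1) $\dim\pi=l^{\frac12\dim\Omega_\chi}$;\\
2) every symplectic leaf of $\MM$ is Zariski-open in its Zariski closure;\\
3) $R_{\chi_1}\cong R_{\chi_2}$ whenever $\chi_1$ and $\chi_2$ lie on the same leaf;\\
4) if $\pi'$ is irreducible and $I(\pi')_\DD=I(\pi)_\DD$, then the central character
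of $\pi'$ lies on $\Omega_\chi$.}

\proofof The ideal $I=I(\pi)_\DD$ is prime by (A), and $I\cap Z=m(\chi)_\DD$.
We apply Theorem 4.3 to $I$ and keep its notation.

\step1 The values of a multilinear polynomial on $A$ generate an ideal that is stable
under all derivations. This ideal lies in $I(\pi)$ if and only if it lies in $I$.
So the matrix algebra $A/I(\pi)$ satisfies the same standard identities as $A/I$,
and hence as $Q$. By (D) and Theorem 4.3(3), $\dim\pi=l^r$.

\step2 Let $\MM_\chi$ be the irreducible variety defined by $I\cap Z$, and let $E$ be
its function field. Then $F$ is a finite extension of $E$, and the brackets agree
by Lemma 4.1. Let $f\in F_0$ and $g\in E$. Applying $\{g,\cdot\}$ to the minimal
equation of $f$ over $E$ gives an equation of lower degree. So the coefficients of
the minimal equation have zero bracket with $g$, and they are constants by (C).
Thus $F_0=\Cb$. By Theorem 4.3(4), the dimension of $\MM_\chi$ and the generic rank of
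its bracket both equal $2r$.

Let $\UU$ be the set of smooth points of $\MM_\chi$ at which the rank is $2r$. It is
nonempty and Zariski-open in $\MM_\chi$, hence connected. Hamiltonian flows preserve
$\MM_\chi$, its smooth locus and the rank, so they preserve $\UU$. Hamiltonian vector
fields span the tangent spaces of $\UU$. Hence $\UU$ is a single leaf. By (B), the
leaf $\Omega_\chi$ meets $\UU$, and so $\Omega_\chi=\UU$.

In particular $\dim\Omega_\chi=2r$, which with Step 1 proves 1). Every point of $\MM$
is a central character, because $A$ is finite over $Z$, so 2) follows. The set $\UU$
depends only on $I$, which proves 4).

\step3 To prove 3), consider an integral curve $\gamma$ of $\{u_\eps,\cdot\}$, defined
on a disc with sheaf of holomorphic functions $\OO$. Use $\gamma$ to form the coherent
sheaf of algebras $\OO\otimes_ZA$. Its fibre at $t$ is $R_{\gamma(t)}$. Since
$(z\circ\gamma)'=\DD_u(z)\circ\gamma$ for $z\in Z$, the formula
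$$\nabla(f\otimes a)=f'\otimes a+f\otimes\DD_u(a)$$
defines a connection on this sheaf, and $\nabla$ is a derivation. A coherent sheaf with
a connection on a disc is free and has a basis of flat sections. The flat sections
form an algebra, and evaluation maps it isomorphically onto every fibre. So all the
$R_{\gamma(t)}$ are isomorphic. Any two points of a leaf are joined by a chain of
such curves. \done

\head{Remark 5.2} Suppose that the subalgebra $Z_0$ generated by
$X_1,\dots,X_n,X_{n+1}^{\pm1},\dots,X_M^{\pm1}$ is closed under the bracket. Then the
same proof works with $Z_0$ in place of $Z$, using only the $\DD_u$ with
$u_\eps\in Z_0$. This gives the dimension formula for the leaves of
$\operatorname{Maxspec}Z_0$, which is the form of the conjecture in [DCKP].

\begin{thebibliography}{DCKP}
\bibitem[BG]{BG} K.~A.~Brown, I.~Gordon, Poisson orders, symplectic reflection
algebras and representation theory, J. Reine Angew. Math. 559 (2003), 193--216;
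arXiv:math/0201042.
\bibitem[C]{C} G.~Cauchon, Effacement des d\'erivations et spectres premiers des
alg\`ebres quantiques, J. Algebra 260 (2003), 476--518.
\bibitem[D]{D} J.~Dixmier, Enveloping Algebras, North-Holland, 1977.
\bibitem[DCKP]{DCKP} C.~De Concini, V.~G.~Kac, C.~Procesi, Some quantum analogues of
solvable Lie groups, arXiv:hep-th/9308138.
\bibitem[DCL]{DCL} C.~De Concini, V.~Lyubashenko, Quantum function algebra at roots
of 1, Adv. Math. 108 (1994), 205--262.
\bibitem[G]{G} K.~R.~Goodearl, Prime ideals in skew polynomial rings and quantized
Weyl algebras, J. Algebra 150 (1992), 324--377.
\bibitem[GL]{GL} K.~R.~Goodearl, S.~Launois, The Dixmier--Moeglin equivalence and a
Gel'fand--Kirillov problem for Poisson polynomial algebras, arXiv:0705.3486.
\bibitem[H]{H} H.~Haynal, PI degree parity in $q$-skew polynomial rings,
arXiv:0704.0846.
\bibitem[LLR]{LLR} S.~Launois, S.~A.~Lopes, A.~Rogers, A deleting derivations
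algorithm for quantum nilpotent algebras at roots of unity, arXiv:2304.02151.
\bibitem[LM]{LM} A.~Leroy, J.~Matczuk, On $q$-skew iterated Ore extensions satisfying
a polynomial identity, arXiv:1003.5405.
\bibitem[MCR]{MCR} J.~C.~McConnell, J.~C.~Robson, Noncommutative Noetherian Rings,
Wiley, 1987.
\bibitem[P1]{P1} A.~N.~Panov, Stratification of prime spectrum of quantum solvable
algebras, arXiv:math/0105131.
\bibitem[P2]{P2} A.~N.~Panov, Quantum solvable algebras. Ideals and representations
at roots of 1, arXiv:math/0105250.
\bibitem[P3]{P3} A.~N.~Panov, Irreducible representations of quantum solvable algebras
at roots of 1, St. Petersburg Math. J. 15 (2004), 603--623; arXiv:math/0305376.
\end{thebibliography}

\end{document}
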